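\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumitem}
\usepackage[round]{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newcommand{\BE}{\mathsf{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ve}{\varepsilon}
\numberwithin{equation}{section}

\title{Reputation, Learning and Assortative Matching:\\ A Necessary and Sufficient Condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
I characterize when positive assortative matching survives Bayesian learning. Agents of unknown ability match in a competitive market with supermodular output. A partner of quality $y\in[0,1]$ lets the market learn an agent's ability at speed $\lambda(y)$, from an arbitrary L\'evy signal. When partners are projects of known quality, every steady-state equilibrium is assortative, for all type distributions and discount rates, if and only if $y/\lambda(y)$ is nondecreasing and $(1-y)/\lambda(y)$ is nonincreasing. When both sides learn, at convex nondecreasing speeds, the same condition on each side characterizes sorting. It then says that the elasticity of each speed is at most one. Sorting is always positive where both elasticities are below one, and patient agents sort negatively where both exceed one. For partnerships with Brownian output, the condition is that an able partner at most doubles the marginal product of ability. Under Brownian or conclusive news, the condition also excludes reversals in project choice at every level of search frictions.
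\end{abstract}

\tableofcontents

\section{Introduction}
The classical theory of sorting takes abilities as known. If they are complements in production, the best match with the best \citep{becker}. In many markets, however, ability is discovered through the matches themselves. A venture capitalist is judged by her startups, a worker by her assignments, and a scientist by her collaborations. Some partners reveal more than others, so every match produces information as well as output.

\cite{pour} studies this trade-off for an agent who learns her ability by selecting among two kinds of projects. The question behind that problem is who ends up with whom when a whole market learns in this way. The two leading answers point in opposite directions. \cite{as} find that assortative matching robustly fails when agents are patient and both partners have reputations. \cite{ew} find that it always holds when workers choose between two types of firms, whatever the speeds of learning. In this paper I ask exactly which learning technologies preserve Becker's theorem.

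In the economy I study, each agent has a hidden binary type and a public reputation $x$. Her partner has a quality $y\in[0,1]$, which is either fixed and known or is itself a reputation. Expected output is normalized to $xy$, and the signal about the agent runs at speed $\lambda(y)$. The answer is the condition
\begin{equation}\label{S}\tag{S}
\frac{y}{\lambda(y)}\ \text{ is nondecreasing}\qquad\text{and}\qquad \frac{1-y}{\lambda(y)}\ \text{ is nonincreasing}.
\end{equation}
It does not involve the law of the signal. It holds trivially with two qualities, which accounts for the positive result above. It can fail with three. For convex nondecreasing speeds it fails first at the top, one of the two extremes at which Anderson and Smith locate their failures.

The obstacle to such a characterization is that the value of information is endogenous. It depends on all future matches, and it is not monotone in reputation. I avoid computing it. After dividing a pair's joint Bellman inequality by the product of the two learning speeds, the values of information become additively separable, and so they play no role in sorting. What remains is a static assignment problem. Its cost still contains the unknown value functions, but convexity and the values at extreme reputations are enough to sign its cross difference.

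\subsection{Organization of Results}
Section~\ref{sec:model} presents the model. Section~\ref{sec:static} establishes existence of equilibrium (Theorem~\ref{thm:exist}) and the reduction to a static problem.

Section~\ref{sec:sort} contains the main results. Theorem~\ref{thm:one} shows that \eqref{S} is necessary and sufficient when one side learns. For markets in which both sides learn, Theorem~\ref{thm:frontier} locates a region of positive sorting and a region of negative sorting, and Theorem~\ref{thm:two} gives the necessary and sufficient condition. The Brownian and Poisson cases follow in closed form.

Section~\ref{sec:search} turns to random meetings and bargaining (Theorem~\ref{thm:search}). Section~\ref{sec:conc} concludes. The longer proofs are in the appendix.

\subsection{Related Literature}
The closest papers are \cite{as} and \cite{ew}; see \cite{ces} for a survey of sorting. My two-sided market is a continuous-time counterpart of the model of Anderson and Smith. The use of planner duality and of convex values in this setting goes back to them. Their discrete-time model lets the partner change the kind of signal as well as its speed, so it is not nested in mine. They give sufficient conditions for sorting to fail near extreme reputations. I obtain an exact condition that covers all reputations and discount rates. \cite{anderson} gives sufficient conditions for sorting with evolving human capital, based on complementarity in the transitions. The two-type result of Eeckhout and Weng is related to the optimality of threshold rules in two-armed bandits with a common hidden state \citep{feldman}.

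The signals include those of \cite{bh}, \cite{krc} and \cite{kr}. Dividing a single agent's Bellman equation by the rate of information is a familiar device in this literature; see in particular \cite{ms}. Here it is applied to both members of a match at once, with prices set in equilibrium. Stationary equilibria of repeated matching games in discrete time are studied by \cite{cfg}.

The search model of Section~\ref{sec:search} combines the bargaining of \cite{ss} with the self-experimentation of \cite{pour}, where project owners have no bargaining power.

\section{Model}\label{sec:model}
\subsection{Agents, Partners and Signals}
\paragraph{Agents.} Time is continuous and there is a unit mass of agents. Each has a permanent type $\theta\in\{L,H\}$ that nobody observes, herself included. Her reputation $x\in[0,1]$ is the public probability that $\theta=H$.

\paragraph{Partners.} There is a unit mass of partners with qualities $y\in\cY$. In a \emph{one-sided market} they are projects with fixed qualities, and $\cY\subseteq[0,1]$ is a compact set containing $0$ and $1$. In a \emph{two-sided market} they too have hidden binary types, and $y\in\cY=[0,1]$ is a reputation. Everyone discounts at rate $r\ge0$ and exits at rate $\delta>0$. I write $\rho=r+\delta$. Those who exit are replaced by entrants, with laws $\mu_0$ for $x$ and $\nu_0$ for $y$. In a two-sided market, neither law is the point mass at $0$.

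\paragraph{Matches and output.} Everyone is matched at each instant, rematching is free, and utility is transferable. Expected flow output is $xy$. This is a normalization of strict supermodularity. Expected output is affine in each reputation, projects can be labeled by their rescaled marginal product of ability, and the remaining terms depend on one party only and can be absorbed into that party's value.

\paragraph{Signals and reputation.} An agent's signal is a L\'evy process whose law depends on her type. Let $\ell_H,\ell_L$ be the densities of its path on $[0,t]$ with respect to a common measure, and let $d_t=\frac12\int|\ell_H-\ell_L|$. I assume that $d_t\to0$ as $t\to0$ and $d_t\to1$ as $t\to\infty$. Thus the signal is informative but not instantly revealing. The posterior $X_t$ has the semigroup
\[
P_tg(x)=\BE_x\,g(X_t)=\int g\Big(\frac{x\ell_H}{x\ell_H+(1-x)\ell_L}\Big)\big(x\ell_H+(1-x)\ell_L\big).
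\]
Three properties follow from this formula.
\begin{enumerate}[label=(P\arabic*)]
\item $P_t$ fixes affine functions, and $0$ and $1$ are absorbing. Since $\BE_x|X_t-x|=2x(1-x)d_t$, the semigroup is strongly continuous on $C[0,1]$.
\item If $g$ is convex, so is $P_tg$, because the perspective of a convex function is convex. Also $P_tg\ge g$, with equality at $0$ and $1$. Hence $P_tg$ inherits any upper or lower bound on the slopes of $g$.
\item $\BE_x\min\{X_t,1-X_t\}\le1-d_t$. Hence $P_tg(x)\to(1-x)g(0)+xg(1)$ as $t\to\infty$, for continuous $g$.
\end{enumerate}
Let $\cA$ be the generator of $P_t$ on $C[0,1]$, with domain $D(\cA)$. For a Brownian signal $\cA g=\frac12x^2(1-x)^2g''$. For conclusive breakthroughs $\cA g=x\big(g(1)-g-(1-x)g'\big)$.

\paragraph{Learning speeds.} In a match $(x,y)$ the agent's signal runs at speed $\lambda(y)$, so her reputation has generator $\lambda(y)\cA$. The partner's quality has generator $\sigma(x)\cB$. In a one-sided market $\cB=0$ on $C(\cY)$, $\sigma\equiv1$, and $\lambda$ is any positive continuous function. In a two-sided market $\cB$ comes from a second signal of the above kind, and $\lambda$ and $\sigma$ are positive, Lipschitz, convex and nondecreasing. These properties hold in the standard models of learning from joint output.\footnote{As in \cite{as}, the market records individual reputations, and does not revise them in light of the later performance of former partners.}

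\begin{example}[Brownian output]\label{ex:B}
Cumulative output has unit volatility. Being of high type adds $b_0>0$ to its drift if the partner is low, and $b_1>b_0$ if the partner is high. Then $\lambda(y)=\big(b_0+(b_1-b_0)y\big)^2$. The same formula applies to projects whose marginal products of ability range from $b_0$ to $b_1$.
\end{example}

\begin{example}[Poisson output]\label{ex:P}
Types $\theta$ and $\theta'$ succeed together at rate $a_\theta a'_{\theta'}$, where $0<a_L<a_H$ and $0<a'_L<a'_H$. Then $\lambda(y)=a'_L+(a'_H-a'_L)y$ and $\sigma(x)=a_L+(a_H-a_L)x$.
\end{example}

\subsection{Values, Matching Sets and Equilibrium}
A \emph{matching} is a probability measure $\gamma$ on $[0,1]\times\cY$. It is a \emph{steady state} if
\begin{equation}\label{eq:ss}
\int\big(\delta g(x)-\lambda(y)\cA g(x)\big)\dd\gamma=\delta\int g\dd\mu_0\qquad\text{for all }g\in D(\cA),
\end{equation}
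and the analogous equation holds with $\sigma$, $\cB$ and $\nu_0$. In a one-sided market the second equation says that the $y$-marginal of $\gamma$ is $\nu_0$.

Let $v\in D(\cA)$ and $u\in D(\cB)$ be the values of agents and partners, in flow units. The values of information are $I=\cA v/\rho$ and $J=\cB u/\rho$, and both vanish at $0$ and $1$. Define the gap
\begin{equation}\label{eq:G}
G(x,y)=v(x)+u(y)-xy-\lambda(y)I(x)-\sigma(x)J(y).
\end{equation}
The pair $(v,u)$ is \emph{feasible} if $G\ge0$, which means that no two parties gain by leaving their partners for each other. Its \emph{matching set} is $\cM=\{G=0\}$.

\begin{definition}[Equilibrium]
An equilibrium is a steady state $\gamma$ together with a feasible pair whose matching set contains the support of $\gamma$.
\end{definition}
Thus an agent who takes partner $y$ pays the price $u(y)-\sigma(x)J(y)$, and $\min_yG(x,y)=0$ is her Bellman equation. She faces a bandit whose arms are correlated through her own type. A \emph{partnership market} is a two-sided market with the same primitives on both sides, in which matchings are required to be symmetric and $u=v$. It describes a single population whose members pair up.

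A subset of the plane is \emph{increasing} if it has no two points with $x_1<x_2$ and $y_1>y_2$. It is \emph{decreasing} if it has no two points with $x_1<x_2$ and $y_1<y_2$. An equilibrium is \emph{assortative} if the support of $\gamma$ is increasing.

\section{Equilibrium as a Static Assignment}\label{sec:static}
\subsection{Regular Values and Existence}
By \eqref{eq:ss} and \eqref{eq:G}, a matching $\gamma$ is a steady state if and only if every pair $(v,u)$ satisfies
\begin{equation}\label{eq:id}
\rho\int G\dd\gamma=r\int(v+u)\dd\gamma+\delta\int v\dd\mu_0+\delta\int u\dd\nu_0-\rho\int xy\dd\gamma .
\end{equation}
Equilibrium values need not be unique. The first step is to show that they can be chosen to have a convenient shape. Let $\cC$ be the set of convex functions on $[0,1]$ with all slopes in $[0,1]$.

\begin{definition}[Regular pair]
A feasible pair is \emph{regular} if every $x$ and every $y$ occurs in some point of $\cM$, and
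\begin{enumerate}[label=(\roman*)]
\item in a one-sided market, $v\in\cC$ and $v(0)=0$;
\item in a two-sided market, $v$ and $u$ are convex and nonnegative, and $v(0)=u(0)=0$.
\end{enumerate}
\end{definition}
By (P2), regular pairs have $I,J\ge0$.

\begin{lemma}[Regular values]\label{lem:reg}
For every feasible pair $(v,u)$ there are a constant $k$ and a regular pair $(\hat v,\hat u)$ with $\hat v\le v+k$ and $\hat u\le u-k$. Consequently, every equilibrium matching is supported on the matching set of a regular pair.
\end{lemma}
The first claim is proved in the appendix. For the second, let $\hat G$ be the gap of $(\hat v,\hat u)$. The right side of \eqref{eq:id} is monotone in $(v,u)$ and is unaffected by $k$. So $0\le\int\hat G\dd\gamma\le\int G\dd\gamma=0$, and the continuous function $\hat G$ vanishes on the support of $\gamma$.

\begin{theorem}[Existence]\label{thm:exist}
Every one-sided, two-sided or partnership market has an equilibrium. If $r=0$, the equilibrium matchings are exactly the steady states that maximize output $\int xy\dd\gamma$.
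\end{theorem}

\subsection{Cost per Unit of Information}
Dividing \eqref{eq:G} by both speeds gives
\begin{equation}\label{eq:C}
\frac{G(x,y)}{\sigma(x)\lambda(y)}=C(x,y)-\frac{I(x)}{\sigma(x)}-\frac{J(y)}{\lambda(y)},
\qquad C(x,y):=\frac{v(x)+u(y)-xy}{\sigma(x)\lambda(y)} .
\end{equation}
Hence $\cM$ is the set of optimal matches in a static assignment problem with cost $C$ and multipliers $I/\sigma$ and $J/\lambda$. The numerator of $C$ is the flow that a pair sacrifices by staying together, and the denominator measures how quickly the pair learns.

Given $x_1<x_2$ and $y_1<y_2$, let $\Delta$ denote the increment of a function of one variable, and let
\[
\square F=F(x_1,y_1)+F(x_2,y_2)-F(x_1,y_2)-F(x_2,y_1).
\]
Then
\begin{equation}\label{eq:box}
\square C=\Delta\Big(\frac v\sigma\Big)\Delta\Big(\frac1\lambda\Big)+\Delta\Big(\frac1\sigma\Big)\Delta\Big(\frac u\lambda\Big)-\Delta\Big(\frac x\sigma\Big)\Delta\Big(\frac y\lambda\Big).
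\end{equation}

\begin{lemma}[Exchange]\label{lem:ex}
Let $(v,u)$ be feasible. If $(x_1,y_2)$ and $(x_2,y_1)$ belong to $\cM$, then
\[
\square C\ge0\qquad\text{and}\qquad\Delta\lambda\,\Delta I+\Delta\sigma\,\Delta J<0 .
\]
If $(x_1,y_1)$ and $(x_2,y_2)$ belong to $\cM$, then $\square C\le0$.
\end{lemma}
\begin{proof}
By \eqref{eq:C}, $\square C=\square\big(G/(\sigma\lambda)\big)$, so both claims about $C$ follow from $G\ge0$. In the first case we also have $0\le\square G=-\Delta x\,\Delta y-\Delta\lambda\,\Delta I-\Delta\sigma\,\Delta J$.
\end{proof}

The next lemma is used to break ties.
\begin{lemma}[Affine pieces]\label{lem:aff}
Let $g\in D(\cA)$ be convex. If $g$ is affine on $[0,a]$, then $\cA g$ is nondecreasing there. If $g$ is affine on $[a,1]$, then $\cA g$ is nonincreasing there.
\end{lemma}
\begin{proof}
Let $a>0$, and subtract an affine function so that $g=0$ on $[0,a]$. Then $g$ is convex and nondecreasing, and so is $P_tg$ by (P2). On $[0,a]$ we have $\cA g=\lim_{t\to0}P_tg/t$. The second claim is symmetric.
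\end{proof}

\section{Sorting}\label{sec:sort}
\subsection{One-Sided Learning}
\begin{theorem}[Sorting agents to projects]\label{thm:one}
Fix the signal, the set $\cY$ and the speed $\lambda$ of a one-sided market.
\begin{enumerate}[label=(\roman*)]
\item If \eqref{S} holds on $\cY$, every equilibrium is assortative, for all $r,\delta,\mu_0,\nu_0$.
\item Suppose \eqref{S} fails and $\mu_0$ has full support. Whenever $r+\delta$ is small enough, there is a law $\nu_0$ on three qualities for which some equilibrium is not assortative. If $r=0$, no equilibrium of that market is assortative.
\end{enumerate}
\end{theorem}
\begin{proof}[Proof of (i)]
Take a regular pair, and suppose that $(x_1,y_2),(x_2,y_1)\in\cM$. Let $\zeta=\Delta v/\Delta x\in[0,1]$. Since $\sigma\equiv1$, equation \eqref{eq:box} becomes
\[
\frac{\square C}{\Delta x}=\zeta\,\Delta\Big(\frac{1-y}{\lambda}\Big)-(1-\zeta)\,\Delta\Big(\frac y\lambda\Big).
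\]
By \eqref{S} this is a sum of two nonpositive terms, so Lemma~\ref{lem:ex} forces both to vanish.

If $\Delta\lambda>0$, then $\Delta((1-y)/\lambda)<0$, so $\zeta=0$. As $v\in\cC$, it is then constant on $[0,x_2]$, and $\Delta I\ge0$ by Lemma~\ref{lem:aff}. If $\Delta\lambda<0$, then $\Delta(y/\lambda)>0$, so $\zeta=1$. Now $v$ is affine on $[x_1,1]$, and $\Delta I\le0$. In every case $\Delta\lambda\,\Delta I\ge0$, which contradicts Lemma~\ref{lem:ex}.
\end{proof}

Part (ii) is proved in the appendix. The idea is that, as $\rho\to0$, the value $v$ becomes affine, and suitable project supplies give it a slope as close to $0$ or to $1$ as one likes. So the bounds on $\zeta$ used above cannot be improved. In the resulting equilibrium when $y/\lambda$ fails to be monotone, a good and very informative project goes to an agent whose ability is in doubt, while agents known to be able take a worse one.

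Condition \eqref{S} always holds if $\cY=\{0,1\}$, in line with \cite{ew}. It also holds for every positive concave $\lambda$, monotone or not.

\subsection{Two-Sided Learning}
Let $\hat x$ be the largest maximizer of $x/\sigma(x)$ on $[0,1]$, and $\hat y$ the largest maximizer of $y/\lambda(y)$. By convexity, $x\sigma'(x)-\sigma(x)$ is nondecreasing. So $x/\sigma$ is nondecreasing on $[0,\hat x]$, and the elasticity $x\sigma'/\sigma$ exceeds one to the right of $\hat x$. In particular $\hat x=1$ if and only if $\sigma'(1)\le\sigma(1)$, where $\sigma'(1)$ is the left derivative. The same remarks apply to $\hat y$.

\begin{theorem}[Regions of positive and negative sorting]\label{thm:frontier}
Fix the signals and speeds of a two-sided market.
\begin{enumerate}[label=(\roman*)]
\item For all $r,\delta,\mu_0,\nu_0$, the support of every equilibrium matching is increasing within $[0,\hat x]\times[0,\hat y]$.
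\item For each compact rectangle $K\subset(\hat x,1)\times(\hat y,1)$ there is $\bar\rho>0$ such that, if $r+\delta<\bar\rho$, the support of every equilibrium matching is decreasing within $K$, for all $\mu_0,\nu_0$.
\end{enumerate}
\end{theorem}
\begin{proof}[Proof of (i)]
Take a regular pair, and suppose that $(x_1,y_2),(x_2,y_1)\in\cM$, where $x_1<x_2\le\hat x$ and $y_1<y_2\le\hat y$. Put $k=v(x_2)/x_2\ge0$. Then
\[
\Delta\Big(\frac v\sigma\Big)=k\,\Delta\Big(\frac x\sigma\Big)+\frac{kx_1-v(x_1)}{\sigma(x_1)}\ge0,
\]
because $v$ is convex and $v(0)=0$. Equality forces $v$ to be linear on $[0,x_2]$. Indeed, if $x_1>0$ it gives $v(x_1)=kx_1$, and if $x_1=0$ it gives $k=0$. The same statements hold for $u/\lambda$.

The speeds are nondecreasing, so \eqref{eq:box} is a sum of three nonpositive terms. By Lemma~\ref{lem:ex} each is zero. The first is zero only if $\Delta\lambda=0$ or $v$ is linear on $[0,x_2]$. Either way $\Delta\lambda\,\Delta I\ge0$, by Lemma~\ref{lem:aff}. The second term gives $\Delta\sigma\,\Delta J\ge0$ in the same way. This contradicts Lemma~\ref{lem:ex}.
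\end{proof}

Part (ii) is proved in the appendix. Above the thresholds, a better partner adds proportionally more to the speed of learning than to the normalized output $xy$. A patient market then assigns the most reputable partners to the agents about whom more remains to be learned.

For a convex nondecreasing speed, \eqref{S} reduces to $\lambda'(1)\le\lambda(1)$. Sorting in the entire market is therefore decided by one inequality for each side.

\begin{theorem}[Sorting when both sides learn]\label{thm:two}
Fix the signals and the speeds $\lambda,\sigma$.
\begin{enumerate}[label=(\roman*)]
\item Every equilibrium of the two-sided market is assortative, for all $r,\delta,\mu_0,\nu_0$ and all rescalings of $\lambda$ and of $\sigma$ by positive constants, if and only if
\[
\lambda'(1)\le\lambda(1)\qquad\text{and}\qquad\sigma'(1)\le\sigma(1).
\]
\item In a partnership market with $\lambda'(1)\le\lambda(1)$, the equilibrium matching is unique and pairs equal reputations. If $\lambda'(1)>\lambda(1)$ and $\mu_0$ has full support, no equilibrium is assortative when $r+\delta$ is small.
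\end{enumerate}
\end{theorem}

\subsection{Brownian and Poisson Output}
Positive affine speeds satisfy \eqref{S}. Hence every equilibrium of Example~\ref{ex:P} is assortative, however patient the agents are. Brownian output behaves differently, because the speed of learning is the square of the marginal product.

\begin{corollary}[A factor of two]
Consider the partnership market of Example~\ref{ex:B}, where $\mu_0$ has full support. Equilibrium is assortative for all $r$ and $\delta$ if and only if $b_1\le2b_0$. Otherwise Theorem~\ref{thm:frontier} applies with $\hat x=\hat y=b_0/(b_1-b_0)<1$.
\end{corollary}
\begin{proof}
The derivative of $y/\lambda(y)$ has the sign of $b_0-(b_1-b_0)y$.
\end{proof}
The same bound characterizes sorting into an interval of projects. For three projects with marginal products $b_0<b<b_1$, condition \eqref{S} reads $(b-b_0)/b^2\le(b_1-b_0)/b_1^2$, which simplifies to
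\[
\frac1{b_0}\le\frac1b+\frac1{b_1}.
\]
So marginal products $1$, $2$ and $3$ are already enough to break assortative matching.

\section{Search Frictions}\label{sec:search}
I now return to projects of known quality and let meetings be random. An unmatched agent earns nothing and learns nothing. She meets vacant projects at rate $\kappa\varphi(\mathrm dy)$. Qualities lie in a compact set $\cY\subseteq[0,1]$, which need not contain $0$ or $1$. A match yields $xy$ less an operating cost, and lasts until the pair dissolves it or the agent exits. Nash bargaining gives the agent a share $\beta$ of the surplus.

Let $k(y)$ be the operating cost plus the flow value of the owner's outside option. Let $w$ be the value of an unmatched agent, and $v_y$ the joint value of a match net of the owner's outside option, both in flow units. Measuring time within a match on the clock of the signal, steady-state values satisfy
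\begin{align}
v_y(x)&=\sup_\tau\BE_x\Big[\int_0^\tau\rho_ye^{-\rho_yt}\big(X_ty-k(y)\big)\dd t+e^{-\rho_y\tau}w(X_\tau)\Big],\qquad\rho_y=\frac{\rho}{\lambda(y)},\label{eq:stop}\\
\rho\,w(x)&=\beta\kappa\int\big(v_y(x)-w(x)\big)\,\varphi(\mathrm dy).\label{eq:res}
\end{align}
Reputation $x$ \emph{accepts} $y$ if $v_y(x)>w(x)$, and rejects it otherwise. In equilibrium $\varphi$ and $k$ are endogenous. The next result holds for any finite measure $\varphi$, any bounded Borel function $k$ and any continuous solution $w$.

\begin{theorem}[No reversals]\label{thm:search}
Suppose that $X$ has continuous paths, apart from jumps to $1$ at rate $a_1x$ and to $0$ at rate $a_0(1-x)$, where $a_0,a_1\ge0$. Suppose that \eqref{S} holds. Then for all $\kappa$ and $\beta$, all $x_1<x_2$ and all $y_1<y_2$,
\[
v_{y_2}(x_1)>v_{y_1}(x_1)\quad\Longrightarrow\quad v_{y_2}(x_2)\ge v_{y_1}(x_2).
\]
In particular, it cannot be that $x_1$ accepts $y_2$ and rejects $y_1$, while $x_2$ accepts $y_1$ and rejects $y_2$.
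\end{theorem}
The hypothesis on $X$ allows any combination of Brownian news, conclusive breakthroughs and conclusive breakdowns. The technology of \cite{pour} has conclusive breakthroughs and $\lambda(y)$ proportional to $y$, so it satisfies \eqref{S}. The appendix shows that, for this technology and $k\ge0$, the conclusion also holds under his convention that a success ends the match.

\section{Concluding Remarks}\label{sec:conc}
When partners determine how fast ability is revealed, condition \eqref{S} is the exact requirement for Becker's theorem to survive learning. It is the same for every L\'evy signal, and it is the same whether one side learns or both do. When it fails on both sides, patient agents sort positively at the bottom of the market and negatively at the top.

The analysis has three limits. It concerns steady states with binary ability. It assumes that partners change the speed of the signal and not its kind. Finally, with search frictions I prove only that \eqref{S} is sufficient for single crossing, which is weaker than the lattice property of matching sets in \cite{ss}.

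\appendix
\section{Proofs}
\subsection{Resolvent Form of the Equilibrium Conditions}
Fix $\ve>0$ below the minima of $\lambda$ and $\sigma$, and put $N=\rho/\ve$. The resolvent $R=\int_0^\infty Ne^{-Nt}P_t\dd t$ is a Markov kernel that satisfies (P2). It maps $C[0,1]$ bijectively onto $D(\cA)$, and $\cA Rz=N(Rz-z)$. Define $\tilde R$ from $\cB$ in the same way; it is the identity in a one-sided market.

Write $v=Rz$ and $u=\tilde R\tilde z$, and give pairs the topology of uniform convergence of $(z,\tilde z)$. Then $I=(v-z)/\ve$ and $J=(u-\tilde z)/\ve$, so $G$ depends continuously on the pair. Feasibility reads
\begin{equation}\label{eq:feas}
\lambda(y)z(x)+\sigma(x)\tilde z(y)\ \ge\ \ve xy+(\lambda(y)-\ve)Rz(x)+(\sigma(x)-\ve)\tilde R\tilde z(y).
\end{equation}
For fixed $u$, define
\[
Tz(x)=\max_{y\in\cY}\Big\{\frac{\ve}{\lambda(y)}\big(xy+\sigma(x)J(y)-u(y)\big)+\Big(1-\frac{\ve}{\lambda(y)}\Big)Rz(x)\Big\}.
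\]
This is a monotone contraction of $C[0,1]$, and $z-Tz=\min_y\ve G/\lambda$. So feasibility means $z\ge Tz$, and equality means that in addition every $x$ occurs in $\cM$.

\begin{lemma}\label{lem:ss}
(a) If $\gamma$ satisfies \eqref{eq:ss}, every $x$ in the support of $\mu_0$ occurs in the support of $\gamma$. (b) For each Borel map $y(\cdot):[0,1]\to\cY$, exactly one matching concentrated on its graph satisfies \eqref{eq:ss}.
\end{lemma}
\begin{proof}
With $Rg$ as the test function, \eqref{eq:ss} becomes
\[
N\int\lambda g\dd\gamma=\int(N\lambda-\delta)Rg\dd\gamma+\delta\int Rg\dd\mu_0\qquad\text{for all }g\in C[0,1].
\]
Here $N\lambda>\delta$. If $g\ge0$ and $g(x)>0$, then $Rg>0$ near $x$. This gives (a), since the support of $\gamma$ is compact.

For (b), let $m$ be the $x$-marginal of $\gamma$ weighted by $\lambda(y(\cdot))$. The equation says that
\[
m=\Big[\Big(1-\frac{\delta}{N\lambda(y(\cdot))}\Big)m+\frac\delta N\mu_0\Big]R .
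\]
The right side is a contraction in total variation on finite positive measures, so there is a unique solution. Comparing total masses gives $\int\lambda(y(\cdot))^{-1}\dd m=1$, so the corresponding $\gamma$ is a probability.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:reg}}
\paragraph{One-sided market.} The iterates $T^nz$ decrease to the fixed point $\hat z$ of $T$. Since $T$ preserves the closed set $\cC$, both $\hat z$ and $\hat v=R\hat z$ lie in $\cC$. Now lower $u$ to $\hat u(y)=\max_x\{xy+\lambda(y)\cA\hat v(x)/\rho-\hat v(x)\}$. The gap decreases and stays nonnegative, so every $x$ and every $y$ occurs in the matching set. Finally, move a constant from $\hat v$ to $\hat u$ so that $\hat v(0)=0$.

\paragraph{Two-sided market.} \emph{Step 1: convexification.} Let $z^c,\tilde z^c$ be the convex envelopes of $z,\tilde z$, and put $v^c=Rz^c$ and $u^c=\tilde R\tilde z^c$. Given $(x,y)$, choose independent random variables $\xi,\xi'$ in $[0,1]$ with means $x,y$ such that $\BE z(\xi)=z^c(x)$ and $\BE\tilde z(\xi')=\tilde z^c(y)$. By (P2),
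\[
\BE Rz(\xi)\ge\BE v^c(\xi)\ge v^c(x),
\]
and likewise on the other side. Take expectations of \eqref{eq:feas} at $(\xi,\xi')$ and rearrange:
\[
\ve\big(v^c(x)+u^c(y)-xy\big)\ \ge\ \BE\lambda(\xi')\,(v^c-z^c)(x)+\BE\sigma(\xi)\,(u^c-\tilde z^c)(y).
\]
Both differences on the right are nonnegative by (P2). Convexity of the speeds gives $\BE\lambda(\xi')\ge\lambda(y)$ and $\BE\sigma(\xi)\ge\sigma(x)$. Hence $(z^c,\tilde z^c)$ satisfies \eqref{eq:feas}.

\emph{Step 2: a minimal pair.} Let $\mathcal F$ be the set of pairs of bounded convex functions that lie below $(z^c,\tilde z^c)$ and satisfy \eqref{eq:feas}. For a member $(z,\tilde z)$, inequality \eqref{eq:feas} at $y=0$ and $Rz\ge z$ give $z\ge-\tilde z(0)\ge-\tilde z^c(0)$. A symmetric bound holds for $\tilde z$. So $\mathcal F$ is uniformly bounded. By convexity and dominated convergence, it is sequentially compact under pointwise convergence.

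Enumerate the rationals in $[0,1]$ as $(q_n)$, and let $(z,\tilde z)$ now denote a minimizer of $\sum_n2^{-n}(z(q_n)+\tilde z(q_n))$ over $\mathcal F$. The continuous functions that agree with $z,\tilde z$ on $(0,1)$ lie below $z,\tilde z$. They therefore satisfy \eqref{eq:feas} on the open square, and by continuity everywhere. By minimality, $z$ and $\tilde z$ are continuous.

Since $J\ge0$ and $\sigma$ is convex, $Tz$ is convex. Also $Tz\le z$ and $T(Tz)\le Tz$, so $(Tz,\tilde z)\in\mathcal F$. Minimality gives $Tz=z$. Thus every $x$ occurs in $\cM$, and by symmetry so does every $y$.

\emph{Step 3: the lowest match.} Choose $(0,y_0)$ and $(x_0,0)$ in $\cM$. Add the two equations $G=0$. Since the speeds are nondecreasing and $I,J\ge0$,
\begin{align*}
v(0)+u(0)+v(x_0)+u(y_0)&=\lambda(0)I(x_0)+\sigma(0)J(y_0)\\
&\le\lambda(y_0)I(x_0)+\sigma(x_0)J(y_0)\le v(x_0)+u(y_0).
\end{align*}
Together with $G(0,0)\ge0$, this yields $v(0)+u(0)=0$. Move a constant so that both vanish. Then $G(x,0)\ge0$ and $G(0,y)\ge0$ give
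\begin{equation}\label{eq:Ibound}
0\le\lambda(0)I\le v,\qquad0\le\sigma(0)J\le u,
\end{equation}
and the pair is regular.\qed

Note that \eqref{eq:Ibound} holds for every regular pair of a two-sided market.

\subsection{Proof of Theorem~\ref{thm:exist}}
Let $\cK$ be the closure of the set of regular pairs, restricted in a two-sided market to those with $\int v\dd\mu_0+\int u\dd\nu_0\le2\rho/\delta$. All members of $\cK$ are feasible.

\begin{lemma}
The set $\cK$ is compact.
\end{lemma}
\begin{proof}
In a one-sided market, a regular pair has $z=Tz\in\cC$ and $z(0)=0$. Moreover $u(y)=\max_x\{xy+\lambda(y)I(x)-v(x)\}$ depends continuously on $z$. The Arzel\`a--Ascoli theorem applies.

In a two-sided market, I first bound $v(1)$ and $u(1)$. Fix $s<1$ with $\lambda(s)\ge\frac23\lambda(1)$ and $\sigma(s)\ge\frac23\sigma(1)$. By \eqref{eq:Ibound} and Gr\"onwall's inequality, $P_tv\le e^{\rho t/\lambda(0)}v$. Since $v$ is nonnegative and nondecreasing,
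\[
v(s)\,\mathsf P_{\mu_0}(X_t\ge s)\le e^{\rho t/\lambda(0)}\int v\dd\mu_0 .
\]
The probability is positive for large $t$, by (P3). So $v(s)$ is uniformly bounded, and likewise $u(s)$.

Choose $(x^*,1)$ and $(1,y^*)$ in $\cM$, so that
\begin{equation}\label{eq:top}
\lambda(1)I(x^*)=v(x^*)+u(1)-x^*,\qquad\sigma(1)J(y^*)=v(1)+u(y^*)-y^* .
\end{equation}
By \eqref{eq:Ibound},
\[
u(1)\le1+\frac{\lambda(1)}{\lambda(0)}v(x^*),\qquad v(1)\le1+\frac{\sigma(1)}{\sigma(0)}u(y^*).
\]
These inequalities bound both $u(1)$ and $v(1)$ if $x^*\le s$ or $y^*\le s$. Otherwise, $G(x^*,y^*)\ge0$ and \eqref{eq:top} give
\[
v(x^*)+u(y^*)\ge\tfrac23\big(v(x^*)+u(y^*)+v(1)+u(1)-2\big).
\]
As $v(x^*)+u(y^*)\le v(1)+u(1)$, it follows that $v(1)+u(1)\le4$.

By \eqref{eq:Ibound}, $I$ and $J$ are now uniformly bounded. The map $T$ preserves the convex functions with slopes in $[0,\,1+\mathrm{Lip}(\sigma)\max J]$, so its fixed point $z$ is one of them. The symmetric statement holds for $\tilde z$, and $z(0)=\tilde z(0)=0$. The Arzel\`a--Ascoli theorem again applies.
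\end{proof}

For a matching $\gamma$, put
\[
F_\gamma(v,u)=\frac1\rho\Big(r\int(v+u)\dd\gamma+\delta\int v\dd\mu_0+\delta\int u\dd\nu_0\Big).
\]
The function $F_\gamma(v,u)-\int G\dd\gamma'$ is affine and continuous in $(v,u)$ and in $\gamma'$, and the set of matchings is convex and weakly compact. By the minimax theorem \citep{sion},
\begin{equation}\label{eq:mm}
\max_{\gamma'}\ \inf_{v,u}\Big[F_\gamma(v,u)-\int G\dd\gamma'\Big]=\inf_{v,u}\big[F_\gamma(v,u)-\min G\big]=\inf_{(v,u)\text{ feasible}}F_\gamma(v,u).
\end{equation}
The last equality follows by subtracting $\min G$ from $v$. Taking $v=u=0$ shows that the common value is at most $1$. By Lemma~\ref{lem:reg}, the last infimum can be restricted to regular pairs with $F_\gamma\le2$, and these lie in $\cK$. So the value is finite and is attained in $\cK$.

Let $\Phi(\gamma)$ be the set of maximizers in \eqref{eq:mm}, which is nonempty and convex. An affine function that is bounded below on a vector space is constant. Hence $\gamma'\in\Phi(\gamma)$ if and only if
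\begin{enumerate}[label=(\alph*)]
\item $F_\gamma(v,u)-\int G\dd\gamma'=\int xy\dd\gamma'$ for all pairs $(v,u)$, and
\item $\int G\dd\gamma'=0$ for some pair in $\cK$.
\end{enumerate}
Since $\cK$ is compact, these conditions are closed in $(\gamma,\gamma')$. By the Kakutani--Glicksberg theorem \citep{glick}, there is $\gamma\in\Phi(\gamma)$. For this matching, (a) is the steady-state condition \eqref{eq:id}, and (b) supplies equilibrium values.

In a partnership market, apply the same argument to symmetric matchings. For symmetric $\gamma$, the set $\Phi(\gamma)$ is convex and invariant under reflection, so it has symmetric members. At the fixed point, replace both $v$ and $u$ by $(v+u)/2$.

Finally, let $r=0$ and let $(\gamma,v,u)$ be an equilibrium. By \eqref{eq:id}, every steady state $\gamma'$ satisfies
\begin{equation}\label{eq:loss}
\int xy\dd\gamma-\int xy\dd\gamma'=\int G\dd\gamma'\ge0 .
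\end{equation}
So $\gamma$ maximizes output, and every maximizer is supported on the matching set of $(v,u)$.\qed

\subsection{Proof of Theorem~\ref{thm:one}(ii)}
The relabeling $(x,y)\mapsto(1-x,1-y)$ exchanges the two halves of \eqref{S} and changes output only by affine terms. So assume that $y_1/\lambda(y_1)>y_2/\lambda(y_2)$ for some $y_1<y_2$, which implies $y_1>0$. Choose $\alpha\in(0,y_1)$ with $(y_1-\alpha)/\lambda(y_1)>(y_2-\alpha)/\lambda(y_2)$. Then choose $x^\circ<1$ close to $1$, and finally $\eta>0$ small, so that
\begin{equation}\label{eq:rank}
\frac{(y_2-\alpha)(1-x^\circ)+\eta}{\lambda(y_2)}<\frac{(y_1-\alpha)(1-x^\circ)}{\lambda(y_1)}<\frac{\alpha x^\circ}{\lambda(0)} .
\end{equation}
Set the prices $p(0)=0$, $p(y_1)=y_1-\alpha$ and $p(y_2)=y_2-\alpha+\eta$. Let $z$ be the fixed point of $T$ for these three qualities, with $p$ in place of $u$. Then $v=Rz\in\cC$ and
\begin{equation}\label{eq:min}
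I(x)=\min_{y\in\{0,y_1,y_2\}}\frac{v(x)+p(y)-xy}{\lambda(y)} .
\end{equation}
Because $I(0)=I(1)=0$, we get $v(0)=0$ and $v(1)=\alpha$. The unique minimizer is $0$ at $x=0$, and it is $y_1$ at $x=1$.

Since $v\in\cC$, we have $0\le\alpha x-v(x)\le\min\{x,1-x\}$. Also $\cA v=\rho I\le\rho\alpha/\lambda(0)$. So by (P3), for every $t$,
\[
\alpha x^\circ\ \ge\ v(x^\circ)\ \ge\ P_tv(x^\circ)-\frac{\rho t\alpha}{\lambda(0)}\ \ge\ \alpha x^\circ-(1-d_t)-\frac{\rho t\alpha}{\lambda(0)} .
\]
Thus $v(x^\circ)\to\alpha x^\circ$ as $\rho\to0$. The three ratios in \eqref{eq:min} at $x^\circ$ converge to those in \eqref{eq:rank}. For small $\rho$, the unique minimizer at $x^\circ$ is therefore $y_2$.

Let $y(x)$ be the smallest minimizer in \eqref{eq:min}. Let $\gamma$ be the matching given by Lemma~\ref{lem:ss}(b), and let $\nu_0$ be its $y$-marginal. Define $u(y)=\max_x\{xy+\lambda(y)I(x)-v(x)\}$ on $\cY$. It agrees with $p$ on the three qualities, since each of them is a minimizer somewhere. So $(\gamma,v,u)$ is an equilibrium. By Lemma~\ref{lem:ss}(a), its support contains $(x^\circ,y_2)$ and $(1,y_1)$, and it is not assortative.

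If $r=0$, then by \eqref{eq:loss} every equilibrium matching is supported on the matching set of this same pair. It uses the same three qualities, so its support contains the same two points.\qed

\subsection{Proof of Theorem~\ref{thm:frontier}(ii)}
The following lemma shows that patient values are nearly linear, whatever their scale. Derivatives of convex functions are taken from the right.

\begin{lemma}\label{lem:flat}
For each $\eta\in(0,\frac12)$ there is $\ve_0>0$ with the following property. If $g\in D(\cA)$ is convex and nonnegative, $g(0)=0$ and $\cA g\le\ve_0g$, then $g'(1-\eta)\le(1+\eta)\,g(\eta)/\eta$.
\end{lemma}
\begin{proof}
Let $\psi(x)=(x-1+\eta)^+/\eta$. By (P3), $P_t\psi(\eta)\to\eta$. Choose $t$, and then $\ve_0$, so that $e^{-\ve_0t}P_t\psi(\eta)\ge\eta/(1+\eta^2)$.

Put $k=g(\eta)/\eta$ and $p=g'(1-\eta)$. Convexity gives $g(1-\eta)\ge(1-\eta)k$, and hence $g\ge\big((1-\eta)k+\eta p\big)\psi$. Since $P_tg\le e^{\ve_0t}g$,
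\[
\eta k\ \ge\ e^{-\ve_0t}P_tg(\eta)\ \ge\ \frac{\eta}{1+\eta^2}\big((1-\eta)k+\eta p\big).
\]
This rearranges to $p\le(1+\eta)k$.
\end{proof}

Let $E=x\sigma'/\sigma$ and $\tilde E=y\lambda'/\lambda$ be the elasticities. On $K$ both are bounded, and both are at least $1+m$ for some $m>0$. Take $\eta<\min\{m,\frac12\}$ with $K\subset[\eta,1-\eta]^2$.

By \eqref{eq:Ibound}, if $\rho$ is small, Lemma~\ref{lem:flat} applies to both members of every regular pair. On $K$ this gives $v'\le(1+\eta)v/x$ and $u'\le(1+\eta)u/y$. It also gives
\[
\frac{v(x)}x+\frac{u(y)}y\ \ge\ \frac{v'(1-\eta)+u'(1-\eta)}{1+\eta}\ \ge\ \frac{v(1-\eta)+u(1-\eta)}{(1+\eta)(1-\eta)}\ \ge\ \frac{1-\eta}{1+\eta},
\]
where the last step uses $v(x)+u(y)\ge xy$.

On $K$, the cost $C$ is a sum of products of Lipschitz functions of one variable. So $\square C$ is the integral of $C_{xy}$ over the corresponding rectangle. Almost everywhere on $K$,
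\begin{align*}
\sigma\lambda\,C_{xy}&=\Big(E\frac vx-v'\Big)\frac{\tilde E}{y}+\Big(\tilde E\frac uy-u'\Big)\frac Ex-(E-1)(\tilde E-1)\\
&\ge\frac{1-\eta}{1+\eta}\,\min\big\{(E-1-\eta)\tilde E,\ (\tilde E-1-\eta)E\big\}-(E-1)(\tilde E-1).
\end{align*}
As $\eta\to0$, the last line converges uniformly on $K$ to $\min\{E-1,\tilde E-1\}\ge m$. Fix $\eta$ so that it is positive, and then fix $\bar\rho$ by Lemma~\ref{lem:flat}. Neither choice depends on $\mu_0$ or $\nu_0$.

For $\rho<\bar\rho$ we have $\square C>0$ on every nondegenerate subrectangle of $K$. By Lemma~\ref{lem:ex}, $\cM\cap K$ is decreasing.\qed

\subsection{Proof of Theorem~\ref{thm:two}}
\paragraph{Part (i).} The two inequalities say that $\hat x=\hat y=1$, and they are unaffected by rescaling. Sufficiency is therefore Theorem~\ref{thm:frontier}(i).

For necessity, suppose by symmetry that $\lambda'(1)>\lambda(1)$, so that \eqref{S} fails. Theorem~\ref{thm:one}(ii) provides a one-sided market with $\cY=[0,1]$ and $r=0$ that has no assortative equilibrium. Neither of its entry laws is concentrated at $0$. Let $\Psi$ be its maximal steady-state output. Consider the two-sided markets with the same $r,\delta,\mu_0,\nu_0$ and with speeds $\lambda$ and $\sigma/n$. Suppose that each has an assortative equilibrium $\gamma_n$, with regular values $(v_n,u_n)$.

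Since $J_n\ge0$, the pair $(v_n,u_n)$ is also feasible in the one-sided market. Applying \eqref{eq:id} in each of the two markets gives
\[
\int xy\dd\gamma_n=\int v_n\dd\mu_0+\int u_n\dd\nu_0\ge\Psi .
\]
Let $\gamma$ be the weak limit of a subsequence of $(\gamma_n)$. It satisfies \eqref{eq:ss}. Its $y$-marginal is $\nu_0$, because $\sigma/n\to0$ and $D(\cB)$ is dense in $C[0,1]$. So $\gamma$ is an output-maximizing steady state of the one-sided market, and hence an equilibrium by Theorem~\ref{thm:exist}.

Each point in the support of $\gamma$ is a limit of points in the supports of the $\gamma_n$ along the subsequence. So $\gamma$ is assortative, which is a contradiction. For some $n$, therefore, equilibria exist and none is assortative.

\paragraph{Part (ii).} A symmetric increasing set lies in the diagonal. If $\lambda'(1)\le\lambda(1)$, Theorem~\ref{thm:frontier}(i) thus puts every equilibrium matching on the diagonal, and Lemma~\ref{lem:ss}(b) gives uniqueness.

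If $\lambda'(1)>\lambda(1)$, pick $\hat x<x_1<x_2<1$. By Lemma~\ref{lem:ss}(a), an assortative equilibrium has both $(x_1,x_1)$ and $(x_2,x_2)$ in its support. For small $\rho$, this contradicts Theorem~\ref{thm:frontier}(ii) with $K=[x_1,x_2]^2$.\qed

\subsection{Proof of Theorem~\ref{thm:search}}
\emph{Step 1: shape of the values.} Write $f_y(x)=xy-k(y)$, and suppose that $w\in\cC$. Express $w$ as a supremum of affine functions. Fix a stopping time of the signal, and a signal-measurable choice of one of these functions at that time. The resulting payoff in \eqref{eq:stop} is affine in the prior $x$. So $v_y$ is convex. Moreover $v_y\ge\max\{f_y,w\}$, with equality at $0$ and $1$. Hence $v_y\in\cC$.

Equation \eqref{eq:res} says that $w$ is a fixed point of
\[
w\mapsto\frac{\beta\kappa\int v_y\,\varphi(\mathrm dy)}{\rho+\beta\kappa\varphi(\cY)} .
\]
This map is a contraction in the supremum norm, and it preserves $\cC$. So $w$ and every $v_y$ do lie in $\cC$.

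\emph{Step 2: comparing two projects.} Use the subscript $i$ for $y_i$, and define
\[
D=v_2-v_1,\qquad h=\rho_1(v_1-f_1)-\rho_2(v_1-f_2).
\]
If $v_1$ has slope $\zeta\in[0,1]$ between two points, the slope of $h$ between them is
\[
\rho\Big[(1-\zeta)\Delta\Big(\frac y\lambda\Big)-\zeta\Delta\Big(\frac{1-y}\lambda\Big)\Big].
\]
So $h$ is nondecreasing by \eqref{S}.

In an optimal stopping problem, the discounted value plus the accumulated payoff is a supermartingale, and it is a martingale until the stopping region is reached \citep[Chapter~I]{ps}. After integration by parts, the same is true of $v_i(X_t)-\int_0^t\rho_i(v_i-f_i)(X_s)\dd s$. Where $D>0$ we have $v_2>w$, and where $D<0$ we have $v_1>w$. Therefore
\[
D(X_t)+\int_0^t(h-\rho_2D)(X_s)\dd s
\]
is a submartingale until $X$ leaves $\{D>0\}$, and a supermartingale until $X$ leaves $\{D<0\}$.

Let $x$ be a local maximum of $D$ on $[0,1]$ with $D(x)>0$. Stop $X$ when it leaves a small neighborhood of $x$ on which $0<D\le D(x)$. Without a jump, $D(X_t)$ cannot exceed $D(x)$. Take expectations, divide by $t$ and let $t\to0$:
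\begin{equation}\label{eq:loc}
h(x)-\rho_2D(x)+a_1x\big(D(1)-D(x)\big)+a_0(1-x)\big(D(0)-D(x)\big)\ge0 .
\end{equation}
At a local minimum with $D(x)<0$ the inequality is reversed. At the absorbing points $0$ and $1$, these conclusions need only the sign of $D(x)$.

\emph{Step 3: single crossing.} Suppose that $D(x_1)>0>D(x_2)$. By \eqref{eq:loc}, $h>0$ at a global maximum of $D$, and $h<0$ at a global minimum. Hence $h(0)<0<h(1)$. If $D(1)<0$, the reversed inequality at $1$ would give $h(1)<0$. So $D(1)\ge0$, and similarly $D(0)\le0$. It follows that
\[
\bar h(x)=h(x)+a_1xD(1)+a_0(1-x)D(0)
\]
is nondecreasing.

Let $x'$ maximize $D$ on $[0,x_2]$, and let $x''$ minimize $D$ on $[x',1]$. Then $x'<x''$, the point $x'$ is a positive local maximum, and $x''$ is a negative local minimum. By \eqref{eq:loc}, $\bar h(x')>0>\bar h(x'')$. This is a contradiction.\qed

\paragraph{Matches that end at a success.} Let news consist of conclusive breakthroughs, let $\lambda$ be proportional to $y$, and let $k\ge0$. Suppose that each success forces the match to stop, also at $x=1$. Step 1 applies with $\cC$ replaced by the continuous convex nonnegative functions that vanish at $0$, so $v_1$ is nondecreasing. Since $\rho_1y_1=\rho_2y_2$, the function $h$ equals $(\rho_1-\rho_2)v_1$ plus a constant, and it is nondecreasing. After a success both projects leave the value $w(1)$. So \eqref{eq:loc} holds with $a_0=0$ and with $0$ in place of the post-jump value $D(1)$. It gives $h(x')>0>h(x'')$, which is the same contradiction.

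\end{document}
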